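\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\wt}{wt}
\newcommand{\zb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_z}

\title{Anti-lecture Hall Compositions of Higher Rank\\ and Their Weighted Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Chen, Sang and Shi found a product formula for anti-lecture hall compositions with bounded first entry. We extend it to compositions attached to coprime positive integers $\alpha,\beta$ and an arbitrary integer vector $w$. The generating function is a finite sum of infinite products, and this sum has a single term exactly when no difference of entries of $w$ equals $i\alpha+j\beta$ with $i,j\geq 1$. Throughout this range we prove a one-parameter refinement, in which each composition is weighted by a Poincar\'e polynomial. When $w$ has two entries and $\alpha=\beta=1$, the refinement yields two product formulas conjectured by Buryak and Feigin.

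\section{Introduction}

Our aim is to extend the theorem of Chen, Sang and Shi on anti-lecture hall compositions to all ranks and all boundary data, and to refine it by a second parameter.

An anti-lecture hall composition, as introduced by Corteel and Savage \cite{CS}, is an integer sequence $\lambda$ with finitely many nonzero entries such that $\lambda_1/1\geq\lambda_2/2\geq\cdots\geq0$. Let $|\lambda|$ be the sum of its entries. Chen, Sang and Shi \cite{CSS} proved that for $k\geq3$,
\begin{equation}\label{css}
\sum_{\lambda_1\leq k-2}q^{|\lambda|}=\frac{(-q;q)_\infty}{(q;q)_\infty}(q,q^{k-1},q^k;q^k)_\infty .
\end{equation}
Corteel, Lovejoy and Savage \cite{CLS} refined (\ref{css}) by the length and by statistics of the numbers $\lfloor\lambda_i/i\rfloor$. Buryak and Feigin \cite{BF1} obtained the same product, and its companions for the other residues modulo $k$, by counting components of torus fixed loci in moduli spaces of sheaves. They extended that count to higher rank in \cite{BF2}.

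Throughout, $\alpha,\beta$ are coprime positive integers, $w=(w_1,\ldots,w_r)\in\Z^r$, and
\[ n=\alpha+\beta,\qquad k=n+r,\qquad p=q^n,\qquad a_m=\#\{s: w_s=m\}.\]
A Young diagram is a finite order ideal $T$ of $\Z_{\geq0}^2$. Its sets of addable and removable cells are $\Add T$ and $\Rem T$. We put $\deg(i,j)=i\alpha+j\beta$.

\begin{defi}
Let $A(w)$ be the set of integer sequences $\lambda=(\lambda_m)_{m\in\Z}$ of finite support such that, for every Young diagram $T$ and every $e\in\Z$,
\begin{equation}\label{ineq}
\sum_{\tau\in\Rem T}\lambda_{e+\deg\tau}\leq\sum_{\tau\in\Add T}\lambda_{e-n+\deg\tau}+\sum_{\tau\in T}a_{e+\deg\tau}.
\end{equation}
An $(\alpha,\beta)$-anti-lecture hall composition is an integer sequence of finite support which vanishes for $m\leq0$ and satisfies (\ref{ineq}), with the last sum omitted, for all $T$ and all $e\geq2$.
\end{defi}

The empty diagram gives $\lambda_m\geq0$. We shall see that $A(1,\ldots,1)$ consists of the $(\alpha,\beta)$-anti-lecture hall compositions with $\lambda_1\leq r$, and that for $\alpha=\beta=1$ these are the compositions in (\ref{css}).

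For $m\in\Z$ and $i\in\Z/n\Z$, set
\[ u_m(\lambda)=a_m-\lambda_m+\lambda_{m-\alpha}+\lambda_{m-\beta}-\lambda_{m-n},\qquad
c_i(\lambda)=\sum_{m\equiv i\alpha\ ({\rm mod}\ n)}u_m(\lambda).\]
Let $B(w)$ be the set of $\mu\in A(w)$ with $\sum_{j\geq1}u_{m+jn}(\mu)\geq0$ for all $m$. A {\it type} is a vector $c=(c_0,\ldots,c_{n-1})$ of nonnegative integers with sum $r$, so that $c(\mu)$ is a type for $\mu\in B(w)$. Given a type $c$, let $d_i=\sum_{0\leq h<i}(c_h+1)$ and
\[ \Pi_c(q)=\frac{(q^n;q^n)_\infty(q^k;q^k)_\infty^{n-1}}{(q;q)_\infty^n}\prod_{0\leq i<j<n}(q^{d_j-d_i},q^{k-d_j+d_i};q^k)_\infty .\]
We call $w$ {\it admissible} if no difference $w_s-w_t$ equals $i\alpha+j\beta$ with $i,j\geq1$. The first of our two main results places no condition on $w$.

\begin{thm}\label{count}
The set $B(w)$ is finite, and
\begin{equation}\label{sum}
\sum_{\lambda\in A(w)}q^{|\lambda|}=\sum_{\mu\in B(w)}q^{|\mu|}\,\Pi_{c(\mu)}(q).
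\end{equation}
Moreover, $0\in B(w)$, and $B(w)=\{0\}$ if and only if $w$ is admissible.
\end{thm}

For $w=(1,\ldots,1)$ this is a partition theorem, whose case $n=2$ is (\ref{css}). Write $\|m\|$ for the distance from $m$ to the nearest multiple of $k$.

\begin{cor}\label{over}
The $(\alpha,\beta)$-anti-lecture hall compositions of $N$ with $\lambda_1\leq r$ are equinumerous with the partitions of $N$ in which up to $n-1$ copies of each number may be overlined, no non-overlined part is divisible by $k$, and each non-overlined part $m$ has one of $\min(\|m\|,n,r)-1$ colors.
\end{cor}

We next attach weights. Grade $\C[x,y]$ by $\deg x=\alpha$ and $\deg y=\beta$, and let $F$ be the free graded module with generators in degrees $w_1,\ldots,w_r$. Let $Q(\lambda)$ be the projective variety of graded submodules $U\subseteq F$ with $\dim(F/U)_m=\lambda_m$ for all $m$, and put
\[ P_\lambda(z)=\sum_{i\geq0}\dim H^{2i}(Q(\lambda),\mathbb{Q})\,z^i.\]
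We shall prove that $P_\lambda(0)=1$ for every $\lambda\in A(w)$. Define $\kappa_l\in\Z[z][[p]]$ by
\begin{equation}\label{K}
K(x_1,\ldots,x_r)=\prod_{1\leq s<t\leq r}\frac{(x_s/x_t,\;px_t/x_s;p)_\infty}{(zx_s/x_t,\;zpx_t/x_s;p)_\infty}=\sum_{l\in\Z^r}\kappa_l\,x^l,
\end{equation}
where we expand in powers of $x_1/x_2,\ldots,x_{r-1}/x_r$ and $px_r/x_1$. Note that $\kappa_l=0$ unless $l_1+\cdots+l_r=0$. Our second main result reads as follows.

\begin{thm}\label{main}
Let $v_1\geq\cdots\geq v_r$ be the least nonnegative residues of the numbers $\alpha^{-1}w_s$ modulo $n$. The identity
\begin{equation}\label{weighted}
\sum_{\lambda\in A(w)}P_\lambda(z)\,q^{|\lambda|}=\left(\frac{(p;p)_\infty}{(q;q)_\infty(zp;p)_\infty}\right)^{r}\sum_{l\in\Z^r}\kappa_l\,q^{\,l\cdot l/2+v\cdot l}
\end{equation}
holds if and only if $w$ is admissible.
\end{thm}

Thus (\ref{css}) is refined for every $k$. For $r=2$ the right side is a single basic hypergeometric series, which can be summed when $n=2$. The outcome is the conjecture on Betti numbers of Buryak and Feigin \cite[Section 1.5]{BF1}.

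\begin{cor}\label{bf}
For $\alpha=\beta=1$, we have
\begin{align*}
\sum_{\lambda\in A(0,0)}P_\lambda(z)q^{|\lambda|}&=\frac{(q^4;q^4)_\infty}{(q;q)_\infty(zq;q)_\infty(z^2q^4;q^4)_\infty},\\
\sum_{\lambda\in A(0,1)}P_\lambda(z)q^{|\lambda|}&=\frac{(q^2;q^4)_\infty}{(q;q^2)_\infty^2(zq^2;q^2)_\infty^2(z^2q^2;q^4)_\infty}.
\end{align*}
\end{cor}

Let us say what was known. The product $\Pi_c$ is a principally specialized character of $\widehat{\mathfrak{sl}}_n$. For $0\leq w_s<n$, Buryak and Feigin \cite{BF2} showed that it counts the components of the varieties $Q(\lambda)$. Highest weight crystals were described by linear inequalities by Nakashima \cite{Nsh}, and by inequalities indexed by Young diagrams by Kanakubo \cite{Kan}; see also \cite{CCFL} for a link between lecture hall polytopes and the path model. So for $0\leq w_s<n$, which covers Corollary \ref{over}, Theorem \ref{count} should be seen as a partition-theoretic form of known results. The case $r=1$ of (\ref{weighted}) is in \cite{BF2,BFN}, and Hausel \cite{Hau} expressed the Betti numbers of quiver varieties by a quotient of multiple series. To our knowledge, the inequalities and the criterion for general $w$, Theorem \ref{main} for $r\geq2$, and the proof of Corollary \ref{bf} are new. We do not obtain a bijective proof, nor a weighted formula for non-admissible $w$.

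Section 2 establishes a recurrence for a finite form of the sum in (\ref{weighted}). In Section 3, we represent the elements of $A(w)$ by tuples of Young diagrams. Section 4 proves (\ref{weighted}) for admissible $w$, and Section 5 treats arbitrary $w$ by an involution.

\section{Identities for the lattice sum}

This section contains the analytic part of the argument. We begin with three standard properties of the Macdonald--Cherednik kernel (\ref{K}).

\begin{lem}\label{kernel}
\begin{itemize}
\item[(1)] $\kappa_{(l_2,\ldots,l_r,l_1)}=p^{l_1}\kappa_l$.
\item[(2)] $(x_{s+1}-zx_s)K$ is antisymmetric in $x_s$ and $x_{s+1}$.
\item[(3)] $\kappa_0=(zp;p)_\infty^r\big/\big((p;p)_\infty^{r-1}(z^rp;p)_\infty\big)$.
\end{itemize}
\end{lem}

\pf
The substitution $(x_1,\ldots,x_r)\mapsto(x_2,\ldots,x_r,x_1/p)$ permutes both the factors of $K$ and the expansion variables, which gives (1). For (2), observe that $K$ is the product of $(1-x_s/x_{s+1})/(1-zx_s/x_{s+1})$ and a series symmetric in $x_s,x_{s+1}$. When $z=p^m$ with $m\geq0$, the $q$-Dyson theorem \cite{ZB} states that $\kappa_0=(p;p)_{rm}/(p;p)_m^r$, in agreement with (3). A power series in $z$ and $p$ that vanishes at $z=p^m$ for all large $m$ is zero, so (3) follows.
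\qed

With the convention $1/(q;q)_m=0$ for $m<0$, define for $D\geq0$ and $v\in\Z^r$
\[ G_D(v)=\sum_{l\in\Z^r}\frac{\kappa_l\,q^{\,l\cdot l/2+v\cdot l}}{(q;q)_{D+l_1}\cdots(q;q)_{D+l_r}}\in\Z[z]((q)).\]
Then $G_0(v)=\kappa_0$, and Lemma \ref{kernel}(1) gives
\begin{equation}\label{rot}
G_D(v_1,\ldots,v_r)=G_D(v_2,\ldots,v_r,v_1-n).
\end{equation}
For a type $c$, let $G_D[c]=G_D(v)$, where $v$ is weakly decreasing and has $c_i$ entries equal to $i$ for $0\leq i<n$.

\begin{thm}\label{rec}
For $D\geq1$ and any type $c$, we have
\begin{equation}\label{receq}
G_{D-1}[c]=\sum_{0\leq b_i\leq c_i}G_D[c^{\,b}]\prod_{i=0}^{n-1}(-q^D)^{b_i}z^{\binom{b_i}{2}}\zb{c_i}{b_i},
\end{equation}
where $c^{\,b}_i=c_i-b_i+b_{i-1}$, with indices modulo $n$.
\end{thm}

\pf
Let $f_D(x)=\sum_{j\in\Z}q^{j(j-1)/2}x^j/(q;q)_{D+j}$. Comparing coefficients, we find
\begin{equation}\label{f}
f_{D-1}(x)=xf_D(qx),\qquad f_D(x)=(q^D+x)f_D(qx).
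\end{equation}
For a series $h=\sum h_lx^l$ in which the $q$-order of $h_l$ tends to infinity with $l\cdot l$, put $\langle h\rangle=\sum\kappa_lh_l$. If $h$ is symmetric in $x_s$ and $x_{s+1}$, then
\begin{equation}\label{hecke}
\langle x_sh\rangle=z\langle x_{s+1}h\rangle .
\end{equation}
Indeed, the coefficient of $h_l$ in the difference is the coefficient of $x^lx_sx_{s+1}$ in $(x_{s+1}-zx_s)K$, which is antisymmetric in $l_s,l_{s+1}$ by Lemma \ref{kernel}(2).

Let $v$ be the vector attached to $c$, and call $\{s:v_s=i\}$ the $i$-th block. Set $y_s=q^{v_s}x_s$ and $g=\prod_sf_D(qy_s)$, so that $g$ is symmetric in each block. By (\ref{f}),
\[ G_{D-1}[c]=\Big\langle\prod_sf_{D-1}(y_s)\Big\rangle=\langle g\,y_1\cdots y_r\rangle .\]
Now raise by one the first $b_i$ entries of $v$ in the $i$-th block, for each $i$. Moving the entries equal to $n$ to the end by (\ref{rot}), we reach the vector attached to $c^{\,b}$. Hence (\ref{f}) gives $G_D[c^{\,b}]=\langle g\prod(q^D+y_s)\rangle$, where the product runs over the positions that were not raised. The right side of (\ref{receq}) is therefore $\langle g\,\Phi_0\cdots\Phi_{n-1}\rangle$, where, if the variables of the $i$-th block are renamed $y_1,\ldots,y_m$,
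\[ \Phi_i=\sum_{b=0}^m(-q^D)^bz^{\binom b2}\zb{m}{b}\prod_{s=b+1}^m(q^D+y_s).\]
It suffices to show that $\langle h\Phi_i\rangle=\langle h\,y_1\cdots y_m\rangle$ whenever $h$ is symmetric in this block.

For a $j$-element set $S\subseteq\{1,\ldots,m\}$, repeated use of (\ref{hecke}) gives
\[ \Big\langle h\prod_{s\in S}y_s\Big\rangle=z^{\sum_{s\in S}(m-s)-\binom j2}\langle h\,y_{m-j+1}\cdots y_m\rangle .\]
So, for $\Phi$ of degree at most one in each variable, $\langle h\Phi\rangle$ depends only on the polynomial in $\xi$ obtained from $\Phi$ by setting $y_s=z^{m-s}\xi$. We are left with the identity
\[ \sum_{b=0}^m(-q^D)^bz^{\binom b2}\zb{m}{b}\prod_{j=0}^{m-b-1}(q^D+z^j\xi)=z^{\binom m2}\xi^m .\]
By the $q$-binomial theorem, it compares the coefficients of $t^m/(z;z)_m$ in
\[ (q^Dt;z)_\infty\cdot\frac{(-\xi t;z)_\infty}{(q^Dt;z)_\infty}=(-\xi t;z)_\infty ,\]
and the theorem follows.
\qed

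\begin{thm}\label{two}
For $r=2$ and $\nu=v_1-v_2$, the right side of (\ref{weighted}) equals
\begin{equation}\label{r2}
\frac{(p;p)_\infty}{(q;q)_\infty^2(z^2p;p)_\infty}\Big(1+\sum_{j\geq1}q^{j^2}\big(q^{\nu j}+q^{(n-\nu)j}\big)\frac{z^j(1/z;p)_j}{(zp;p)_j}\Big).
\end{equation}
For $n=2$ and $\nu=0,1$, this equals the first and the second product in Corollary \ref{bf}, respectively.
\end{thm}

\pf
Write $\kappa_j$ for $\kappa_{(j,-j)}$. Lemma \ref{kernel} gives $\kappa_{-j}=p^j\kappa_j$ and $\kappa_j-z\kappa_{j-1}=z\kappa_{-j}-\kappa_{1-j}$. Hence $(1-zp^j)\kappa_j=(z-p^{j-1})\kappa_{j-1}$, and (\ref{r2}) follows from the value of $\kappa_0$.

Rogers' ${}_6\phi_5$ summation \cite[(II.20)]{GR}, in the limit $a\to1$, $d\to\infty$, reads
\[ 1+\sum_{j\geq1}(1+p^j)\frac{(1/z,t;p)_j}{(zp,p/t;p)_j}\Big(-\frac{zp}{t}\Big)^jp^{\binom j2}=\frac{(p,zp/t;p)_\infty}{(zp,p/t;p)_\infty}.\]
For $p=q^2$ and $t=-q^{1-\nu}$ with $\nu=0,1$, the left side is the series in (\ref{r2}). Thus (\ref{r2}) becomes
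\[ \frac{(-q;q)_\infty^2(-zq^{1+\nu};q^2)_\infty}{(-q^{1+\nu},zq^2,z^2q^2;q^2)_\infty},\]
which takes the stated forms because $(-x;q^2)_\infty=(x^2;q^4)_\infty/(x;q^2)_\infty$.
\qed

\section{A representation by Young diagrams}

Here we extend the triangular representation of \cite{CSS} to $A(w)$. Given Young diagrams $Y_1,\ldots,Y_r$, assign to a cell $\tau$ of the $s$-th diagram the degree $w_s+\deg\tau$. The {\it profile} of the tuple is the sequence whose $m$-th entry is the number of its cells of degree $m$.

\begin{thm}\label{profile}
The set $A(w)$ coincides with the set of profiles.
\end{thm}

Let $\delta_m$ be the $m$-th unit sequence, and write $X^{(i,j)}=X_1^iX_2^j$. Summing row by row, one has for any Young diagram $T$
\[ \sum_{\tau\in\Add T}X^\tau-X_1X_2\sum_{\tau\in\Rem T}X^\tau=1-(1-X_1)(1-X_2)\sum_{\tau\in T}X^\tau .\]
This has two consequences. First, the right side of (\ref{ineq}) minus the left side equals
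\begin{equation}\label{slack}
S_{T,e}(\lambda)=\lambda_{e-n}+\sum_{\tau\in T}u_{e+\deg\tau}(\lambda).
\end{equation}
Second, if $\lambda$ is the profile of a tuple, then $u_m(\lambda)$ is the number of addable cells of degree $m$ minus the number of removable cells of degree $m-n$.

\begin{lem}\label{step}
\begin{itemize}
\item[(1)] If $\lambda$ is a profile and $u_m(\lambda)>0$, then $\lambda+\delta_m$ is a profile.
\item[(2)] If $\lambda\in A(w)$ and $u_{m+n}(\lambda)<0$, then $\lambda-\delta_m\in A(w)$.
\item[(3)] Let $0\neq\lambda\in A(w)$, and let $M$ be the largest index with $\lambda_M>0$. If $w_s>M$, then $\lambda\in A(w')$, where $w'$ is $w$ with $w_s$ deleted. If $w_s\leq M$ for all $s$, then there is an $m$ with $u_{m+n}(\lambda)<0$ and $u_m(\lambda-\delta_m)>0$.
\end{itemize}
\end{lem}

\pf
(1) There is an addable cell of degree $m$.

(2) Suppose that $T$ has $j$ addable cells with $e+\deg\tau=m+n$, and add all of them to obtain $T'$. By (\ref{ineq}) and (\ref{slack}),
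\[ S_{T,e}(\lambda-\delta_m)\geq S_{T,e}(\lambda)-j\geq S_{T',e}(\lambda)\geq0.\]

(3) Let $w_s>M$, and let $S'$ denote (\ref{slack}) for $w'$. We prove $S'_{T,e}(\lambda)\geq0$ by induction on $|T|$. If $e+\deg\tau\leq M$ for all $\tau\in T$, then $S'_{T,e}(\lambda)=S_{T,e}(\lambda)$. Otherwise $T$ has a removable cell $\tau=(i,j)$ with $\lambda_{e+\deg\tau}=0$. The cells of $T$ with first coordinate greater than $i$, and those with second coordinate greater than $j$, form disjoint translates of Young diagrams $T_1$ and $T_2$. The addable cells of these translates are those of $T$, and their removable cells are those of $T$ other than $\tau$. Therefore
\[ S'_{T,e}(\lambda)\geq S'_{T_1,e+(i+1)\alpha}(\lambda)+S'_{T_2,e+(j+1)\beta}(\lambda)\geq0.\]

If all $w_s\leq M$, then $u_{M+n}(\lambda)=-\lambda_M<0$. Since $u(\lambda)$ has finite support, some $m$ satisfies $u_{m+n}(\lambda)<0\leq u_m(\lambda)$. Finally, $u_m(\lambda-\delta_m)=u_m(\lambda)+1$.
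\qed

\noindent{\it Proof of Theorem \ref{profile}.}
By Lemma \ref{step} and induction on $r+|\lambda|$, with $r=0$ allowed, every $\lambda\in A(w)$ is a profile.

For the converse, (\ref{ineq}) is additive in $(\lambda,a)$, so we may take $r=1$ and a single diagram $Y$. Write $[\,\cdot\,]$ for the indicator of a condition. Then (\ref{ineq}) is the sum, over all $g\in\Z^2$ with $\deg g=e-w_1$, of the inequalities
\begin{equation}\label{local}
\sum_{\tau\in\Rem T}[g+\tau\in Y]\leq\sum_{\tau\in\Add T}[g+\tau-(1,1)\in Y]+[-g\in T].
\end{equation}
List the removable cells as $\tau_t=(i_t,j_t)$ for $1\leq t\leq h$, with $i_t$ increasing, and put $i_0=j_{h+1}=-1$. The points $\tau-(1,1)$ with $\tau\in\Add T$ are $\pi_t=(i_t,j_{t+1})$ for $0\leq t\leq h$, and $\pi_{t-1},\pi_t\leq\tau_t$ coordinatewise.

We may assume that $I=\{t:g+\tau_t\in Y\}$ is nonempty, with least element $t'$ and greatest element $t''$. For $t\in I$ with $t<t''$, the point $g+\pi_t$ has nonnegative coordinates, and so lies in $Y$. This accounts for $|I|-1$ points. If $g+\pi_{t'-1}$ or $g+\pi_{t''}$ has nonnegative coordinates, it supplies one more. Otherwise $g_1+i_{t'-1}<0$ and $g_2+j_{t''+1}<0$. Then $(0,0)\leq-g\leq\tau_{t'}$, so $-g\in T$. This proves (\ref{local}).
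\qed

\begin{thm}\label{vacuum}
For $w=(1,\ldots,1)$, the set $A(w)$ consists of the $(\alpha,\beta)$-anti-lecture hall compositions with $\lambda_1\leq r$. For $\alpha=\beta=1$, these are the ordinary anti-lecture hall compositions with $\lambda_1\leq r$.
\end{thm}

\pf
Let $A'$ be the set of $(\alpha,\beta)$-anti-lecture hall compositions with $\lambda_1\leq r$. Theorem \ref{profile} gives $A(w)\subseteq A'$. Let $\lambda\in A'$ and $u_{m+n}(\lambda)<0$. Since $u_j(\lambda)\geq0$ for $j\leq1$, we have $m+n\geq2$. The one-cell inequality $\lambda_m+u_{m+n}(\lambda)\geq0$ then gives $\lambda_m>0$. The proof of Lemma \ref{step}(2) keeps $e$ fixed, so $\lambda-\delta_m\in A'$. The same induction as before shows that every element of $A'$ is a profile.

Now let $\alpha=\beta=1$. The staircase with $j$ removable cells and $e=2$ yields $j\lambda_{j+1}\leq(j+1)\lambda_j$. Conversely, let $\lambda$ be an ordinary anti-lecture hall composition with $\lambda_1\leq r$. Put $(i,j)$ in $Y_s$ when $(s-1)m+i<\lambda_m$, where $m=i+j+1$; these are the level sets of the triangular array in \cite{CSS}. For such a cell with $m\geq2$,
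\[ \frac{\lambda_{m-1}}{m-1}\geq\frac{\lambda_m}{m}\geq s-1+\frac{i+1}{m}\geq s-1+\frac{i}{m-1},\]
and the last inequality is strict if $j\geq1$. So $Y_s$ is a Young diagram. As $\lambda_m\leq rm$, the profile of the tuple is $\lambda$.
\qed

The next result shows that $z=0$ gives the plain count. Its proof follows the pattern of Nakajima's connectedness argument for graded quiver varieties \cite{Nak}.

\begin{thm}\label{conn}
The variety $Q(\lambda)$ is nonempty exactly when $\lambda\in A(w)$, and it is then connected. In particular, $P_\lambda(0)=1$ for $\lambda\in A(w)$.
\end{thm}

\pf
A graded submodule has the same Hilbert function as its initial submodule, and monomial submodules of finite colength correspond to tuples of Young diagrams. So the first claim follows from Theorem \ref{profile}.

For the second we use induction on $r+|\lambda|$; the variety $Q(0)$ is a point. In the notation of Lemma \ref{step}(3), a generator of degree $w_s>M$ lies in every $U$ and may be deleted. Otherwise choose $m$ as in that lemma, put $\lambda'=\lambda-\delta_m$, and let $Z$ be the projective variety of pairs $U\subset U'$ in $Q(\lambda)\times Q(\lambda')$.

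The fiber of $Z$ over $U'$ is the space of hyperplanes in $(U'/(x,y)U')_m$. In the Koszul complex $U'_{m-n}\to U'_{m-\alpha}\oplus U'_{m-\beta}\to U'_m$ the first map is injective, so this vector space has dimension at least $u_m(\lambda')>0$. Thus $Z$ maps onto $Q(\lambda')$ with connected fibers, and $Z$ is connected.

For $U\in Q(\lambda)$ and $V=F/U$, consider the complex $V_m\to V_{m+\alpha}\oplus V_{m+\beta}\to V_{m+n}$. The cokernel of the second map has dimension at most $a_{m+n}$, so its kernel has dimension at most $\lambda_m+u_{m+n}(\lambda)<\lambda_m$. Hence some nonzero vector of $V_m$ is killed by $x$ and $y$. It follows that $Z$ maps onto $Q(\lambda)$, which is therefore connected.
\qed

\section{The case when $w$ is admissible}

In this section $w$ is admissible, and we prove (\ref{weighted}). Give $\mathbb{F}[x]^r$, where $\mathbb{F}$ is a field, the $\Z/n\Z$-grading in which $x$ has degree $1$ and the generators have degrees $v_1,\ldots,v_r$. A {\it chain of size $N$} is a sequence $L_0\subseteq L_1\subseteq\cdots$ of graded submodules with $\sum_j\dim(\mathbb{F}[x]^r/L_j)=N$. Note that $N=\sum_{d\geq1}d\dim(L_d/L_{d-1})$. The proof rests on the following count.

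\begin{thm}\label{chains}
For every prime power $z$, the right side of (\ref{weighted}) is the generating function for chains over $\mathbb{F}_z$ by size.
\end{thm}

\pf
Each quotient $\mathbb{F}_z[x]^r/L_j$ splits canonically into a part on which $x$ is invertible and a part on which $x$ is nilpotent. The generating function factors accordingly.

When $x$ is invertible on the quotients, a chain amounts to its part of degree zero. This is a chain of submodules of $\mathbb{F}_z[x^n]^r$ with $x^n$ invertible on the quotients, and all dimensions are divided by $n$. By the Hermite normal form, such submodules of a free module of rank $r$ are counted, according to codimension, by
\[ \prod_{j=0}^{r-1}\frac{1-z^jt}{1-z^{j+1}t}=\frac{1-t}{1-z^rt}.\]
They are again free of rank $r$. Taking $t=p^d$ for $d\geq1$, we see that the first factor is $(p;p)_\infty/(z^rp;p)_\infty$.

For the second factor we consider only graded submodules $L$ with $x$ nilpotent on $\mathbb{F}_z[x]^r/L$. The type of $L$ is given by $c_i=\dim(L/xL)_i$. Define $V_0(L)=1$ and
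\[ V_D(L)=\sum_{L''\subseteq L}q^{D\dim(L/L'')}V_{D-1}(L'').\]
The second factor is the limit of $V_D(\mathbb{F}_z[x]^r)$ as $D\to\infty$. Writing $b_i=\dim(L/L')_i$, we claim that
\begin{equation}\label{mob}
V_{D-1}(L)=\sum_{xL\subseteq L'\subseteq L}V_D(L')\prod_i(-q^D)^{b_i}z^{\binom{b_i}2}.
\end{equation}
Indeed, the coefficient of $q^{D\dim(L/L'')}V_{D-1}(L'')$ on the right is
\[ \prod_i\sum_b(-1)^bz^{\binom b2}\zb{m_i}{b},\qquad m_i=\dim\big(L/(L''+xL)\big)_i .\]
It vanishes unless $L''+xL=L$, which by nilpotency means $L''=L$.

In (\ref{mob}) there are $\prod_i\zb{c_i}{b_i}$ modules $L'$ with given $b$. Each has type $c^{\,b}$, as one sees from $xL'\subseteq xL\subseteq L'$. The term $L'=L$ has coefficient $1$, and all other coefficients are divisible by $q$. So (\ref{mob}) determines $V_D$ from $V_{D-1}$, and Theorem \ref{rec} gives $V_D(L)=G_D[c]/\kappa_0$ by induction on $D$. The generating function for chains is therefore
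\[ \frac{(p;p)_\infty}{(z^rp;p)_\infty}\cdot\frac{1}{\kappa_0\,(q;q)_\infty^r}\sum_l\kappa_l\,q^{\,l\cdot l/2+v\cdot l},\]
and Lemma \ref{kernel}(3) finishes the proof.
\qed

To pass from chains to the varieties $Q(\lambda)$, we use the argument that Buryak, Feigin and Nakajima \cite{BFN} gave for $r=1$. Let $E(X)\in\Z[\xi,\eta]$ be the Hodge--Deligne polynomial of a complex variety $X$. We need three known facts.

\begin{itemize}
\item[(a)] (See \cite{NY} and \cite[Section 2]{BF1}.) Let $V=\C^N$. Consider the quadruples $B_1,B_2\colon V\to V$, $I\colon\C^r\to V$, $J\colon V\to\C^r$ such that $[B_1,B_2]+IJ=0$ and the image of $I$ generates $V$ under $B_1,B_2$. Their quotient $\mathcal{M}$ by $GL(V)$ is a smooth quasi-projective symplectic variety. It has a projective morphism to the affine quotient, whose coordinate ring is generated by the traces of the words $W$ in $B_1,B_2$ and the entries of the matrices $JWI$. For $t_1,t_2\in\C^*$ and an invertible diagonal matrix $\Delta$, the action
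\[ (t_1,t_2,\Delta)\cdot(B_1,B_2,I,J)=(t_1B_1,\,t_2B_2,\,I\Delta,\,t_1t_2\Delta^{-1}J)\]
multiplies the symplectic form by $t_1t_2$.
\item[(b)] (Bia{\l}ynicki-Birula \cite{BB}.) Let $\C^*$ act on a smooth quasi-projective variety so that every point has a limit as $t\to0$. Then the variety is a disjoint union of affine space bundles over the fixed components, the rank being the number of positive tangent weights.
\item[(c)] (Katz \cite[Appendix]{HRV}.) If a separated scheme of finite type over $\Z$ has $f(z)$ points over every finite field $\mathbb{F}_z$, where $f$ is a polynomial, then its complex fiber has $E=f(\xi\eta)$.
\end{itemize}

\noindent{\it Proof of (\ref{weighted}) for admissible $w$.}
Consider the one-parameter subgroups
\[ \gamma(t)=(t^\alpha,t^\beta,{\rm diag}(t^{w_s})),\qquad \gamma'(t)=(1,t^n,1).\]
At a point fixed by $\gamma$, the space $V$ is graded so that $B_1,B_2,I,J$ have degrees $\alpha,\beta,0,n$, where $\C^r$ is graded by $w$. The degrees occurring in $V$ have the form $w_s+i\alpha+j\beta$ with $i,j\geq0$, so admissibility forces $J=0$. Hence $\mathcal{M}^\gamma$ is the disjoint union of the $Q(\lambda)$ with $|\lambda|=N$. It is smooth and projective.

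Let $X\subseteq\mathcal{M}$ be the fixed locus of the finite group $\{\gamma(\zeta):\zeta^n=1\}$. This group preserves the symplectic form, so $X$ is smooth and symplectic. Both $\gamma$ and $\gamma'$ act on $X$, and $X^\gamma=\mathcal{M}^\gamma$.

We check that all limits as $t\to0$ exist in $X$. By projectivity, it is enough that each generator in (a) which does not vanish on $X$ has nonnegative weight. This is clear for $\gamma'$ and for the traces. An entry of $JWI$ has $\gamma$-weight $n+i\alpha+j\beta+w_{s'}-w_s$ with $i,j\geq0$. If the entry does not vanish on $X$, this weight is a multiple of $n$. It cannot be $-hn$ with $h\geq0$, for then $w_s-w_{s'}=(i+h+1)\alpha+(j+h+1)\beta$.

For either action, the tangent weights of $X$ at a fixed point are multiples of $n$, and the symplectic form pairs the weight $m$ with the weight $n-m$. So exactly half of the weights are positive. If $X_0$ is a connected component of $X$ of dimension $2d$, then (b) gives
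\[ (\xi\eta)^dE(X_0^{\gamma})=E(X_0)=(\xi\eta)^dE(X_0^{\gamma'}).\]
Consequently $E(\mathcal{M}^\gamma)=E(X^{\gamma'})$.

At a point fixed by $\gamma'$, the space $V$ is graded in nonnegative degrees, $\C^r$ lies in degree zero, and $J$ raises degrees. So again $J=0$. The point is a submodule $\bigoplus_jy^jL_j$ of $\C[x,y]^r$ of colength $N$, with $L_0\subseteq L_1\subseteq\cdots\subseteq\C[x]^r$. It belongs to $X$ exactly when each $L_j$ is homogeneous modulo $n$. After multiplying degrees by $\alpha^{-1}$ and reordering the generators, $X^{\gamma'}$ is the variety of chains of size $N$, which is defined over $\Z$.

Let $f(z)$ be the coefficient of $q^N$ on the right side of (\ref{weighted}). Theorem \ref{chains} and (c) give $E(\mathcal{M}^\gamma)=f(\xi\eta)$. Since $\mathcal{M}^\gamma$ is smooth and projective, it has no odd cohomology and $\sum_{|\lambda|=N}P_\lambda(z)=f(z)$.
\qed

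Together with Theorem \ref{two}, this proves Corollary \ref{bf}.

For example, take $\alpha=\beta=1$ and $w=(1,1,1)$, which is the case $k=5$ of (\ref{css}). The compositions $(1)$, $(2)$ and $(1,1)$ give $\mathbb{P}^2$, $\mathbb{P}^2$ and $\mathbb{P}^2\times\mathbb{P}^1$. So the left side of (\ref{weighted}) begins
\[ 1+(1+z+z^2)q+(2+3z+3z^2+z^3)q^2+\cdots,\]
in agreement with the right side,
\[ \big(1+3q+(6+3z)q^2+\cdots\big)\big(1+(z^2+z-2)q+(z^3-3z+2)q^2+\cdots\big).\]

\section{The case when $w$ is arbitrary}

It remains to prove Theorem \ref{count}, Corollary \ref{over}, and the necessity in Theorem \ref{main}. The operators below are those of the monomial crystal, and $A(w)$ is an affine instance of the product monomial crystals studied in \cite{KTWWY,Gib}. The cancellation is modeled on Littelmann's proof of the character formula \cite{Lit}.

Let $\theta_i$, $h_i$ and $\Lambda_i$, for $i\in\Z/n\Z$, be the simple roots, simple coroots and fundamental weights of $\widehat{\mathfrak{sl}}_n$, and let $\rho=\sum\Lambda_i$. Put $\mathcal{J}(\nu)=\sum_\omega{\rm sgn}(\omega)\,{\rm e}^{\omega\nu}$, summed over the Weyl group. For a dominant integral weight $\Lambda$ with $\Lambda(h_i)=c_i$, the Weyl--Kac formula and its principal specialization \cite[Theorem 10.4 and Proposition 10.10]{Kac} give
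\begin{equation}\label{wk}
{\rm e}^{-\Lambda}\frac{\mathcal{J}(\rho+\Lambda)}{\mathcal{J}(\rho)}\bigg|_{{\rm e}^{-\theta_i}=q}=\Pi_c(q).
\end{equation}

\noindent{\it Proof of Theorem \ref{count}.}
Say that $m$ has class $i$ if $m\equiv i\alpha \pmod n$. For $\lambda\in A(w)$, let
\[ \wt\lambda=\sum_i\ \sum_{m\ {\rm of\ class}\ i}(a_m\Lambda_i-\lambda_m\theta_i),\qquad \sigma_m(\lambda)=-\sum_{j\geq1}u_{m+jn}(\lambda).\]
Then $(\wt\lambda)(h_i)=c_i(\lambda)$.

Fix a class $i$, and let $\varepsilon$ be the maximum of $\sigma_m$ on this class. There $\sigma_m=0$ for $m\gg0$ and $\sigma_m=-c_i$ for $m\ll0$. If $\varepsilon>0$, put $\tilde e\lambda=\lambda-\delta_m$, where $m$ is the largest index at which the maximum is attained. If $\varepsilon+c_i>0$, put $\tilde f\lambda=\lambda+\delta_m$, where $m$ is the smallest such index. In the first case $u_{m+n}=\sigma_{m+n}-\sigma_m<0$, and in the second $u_m=\sigma_m-\sigma_{m-n}>0$. By Lemma \ref{step} and Theorem \ref{profile}, both operators preserve $A(w)$.

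Within the class, adding $\delta_m$ raises $\sigma_{m'}$ by $2$, $1$ or $0$ according as $m'<m$, $m'=m$ or $m'>m$. Hence $\tilde f$ raises $\varepsilon$ by one, $\tilde e$ lowers it by one, and the two are mutually inverse. So $A(w)$ splits into $i$-strings $\lambda^0,\ldots,\lambda^\ell$ with
\[ \varepsilon(\lambda^j)=j,\qquad c_i(\lambda^j)=\ell-2j,\qquad \wt\lambda^j=\wt\lambda^0-j\theta_i .\]
It follows that $\chi=\sum_{\lambda\in A(w)}{\rm e}^{\wt\lambda}$ is invariant under the Weyl group, whence
\begin{equation}\label{alt}
\chi\,\mathcal{J}(\rho)=\sum_{\lambda\in A(w)}\mathcal{J}(\rho+\wt\lambda).
\end{equation}
Each monomial occurs only finitely often here, since there are finitely many profiles of each size.

For $\lambda\notin B(w)$, let $m_0$ be the largest index, in any class, with $\sigma_{m_0}(\lambda)>0$, and let $i$ be its class. Then $\lambda=\lambda^j$ in its $i$-string, with $j\geq1$. The operators $\tilde e$ and $\tilde f$ act on $\lambda$ at an index $m\leq m_0$, so they change no $\sigma_{m'}$ with $m'>m_0$. They change $\sigma_{m_0}$ only when $m=m_0$, and then it passes from $j$ to $j\pm1$. Thus $\lambda^1,\ldots,\lambda^\ell$ all have the same $m_0$, and $\lambda^j\mapsto\lambda^{\ell+1-j}$ is an involution on $A(w)\setminus B(w)$.

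This involution acts on $\rho+\wt\lambda$ as the $i$-th simple reflection, so it changes the sign of $\mathcal{J}(\rho+\wt\lambda)$. Only the terms with $\lambda\in B(w)$ survive in (\ref{alt}), and (\ref{sum}) follows from (\ref{wk}).

Clearly $0\in B(w)$. Let $0\neq\mu\in B(w)$, and let $M$ be the largest index with $\mu_M>0$. Since $\sigma_M(\mu)=\mu_M-\sum_{j\geq1}a_{M+jn}\leq0$, we have $w_s=M+jn$ for some $s$ and some $j\geq1$. In particular $M<\max_s w_s$, so $B(w)$ is finite. As $M$ is the degree of a cell, $w$ is not admissible.

Conversely, suppose that $w_s-w_t=i\alpha+j\beta$ with $i,j\geq1$. Let $Y_t$ be the $i\times j$ rectangle, and let the other diagrams be empty. The profile $\mu$ satisfies
\[ u(\mu)=a-\delta_{w_t}-\delta_{w_s}+\delta_{w_t+i\alpha}+\delta_{w_t+j\beta}\geq0,\]
so $\mu$ is a nonzero element of $B(w)$.
\qed

\noindent{\it Proof of Corollary \ref{over}.}
The vector $w=(1,\ldots,1)$ is admissible, and the numbers $d_i$ attached to $c(0)$ form a set $\mathcal{D}$ of $n$ consecutive residues modulo $k$. In $\Pi_{c(0)}(q)/(q^n;q^n)_\infty$, the factor $1/(1-q^m)$ has exponent $1$ if $k$ divides $m$. Otherwise its exponent is $|\mathcal{D}\setminus(\mathcal{D}+m)|=\min(\|m\|,n,r)$. By Theorems \ref{count} and \ref{vacuum}, the compositions have the generating function
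\[ \frac{(q^n;q^n)_\infty}{(q;q)_\infty}\prod_{m\geq1,\ k\nmid m}(1-q^m)^{1-\min(\|m\|,n,r)}.\]
The first factor accounts for the overlined parts, and the product for the other parts.
\qed

\noindent{\it End of the proof of Theorem \ref{main}.}
Suppose that $w$ is not admissible. Reducing its entries modulo $n$ into $\{0,\ldots,n-1\}$ gives an admissible vector with the same $v$ and the same $c(0)$. By Section 4 and Theorems \ref{conn} and \ref{count}, the right side of (\ref{weighted}) at $z=0$ is $\Pi_{c(0)}(q)$. The left side at $z=0$ is (\ref{sum}), which contains further terms, each with leading coefficient $1$. So (\ref{weighted}) fails.
\qed

For example, let $\alpha=\beta=1$ and $w=(1,1,3)$. Then $B(w)=\{0,\delta_1\}$, and both Rogers--Ramanujan products appear:
\[ \sum_{\lambda\in A(1,1,3)}q^{|\lambda|}=(-q;q)_\infty\left(\frac{1}{(q^2,q^3;q^5)_\infty}+\frac{q}{(q,q^4;q^5)_\infty}\right).\]

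\begin{thebibliography}{99}\small
\bibitem{BB} A. Bia{\l}ynicki-Birula, Some theorems on actions of algebraic groups, Ann. of Math. 98 (1973), 480--497.
\bibitem{BF1} A. Buryak and B.L. Feigin, Homogeneous components in the moduli space of sheaves and Virasoro characters, J. Geom. Phys. 62 (2012), 1652--1664.
\bibitem{BF2} A. Buryak and B.L. Feigin, Generating series of the Poincar\'e polynomials of quasihomogeneous Hilbert schemes, arXiv:1206.5640.
\bibitem{BFN} A. Buryak, B.L. Feigin and H. Nakajima, A simple proof of the formula for the Betti numbers of the quasihomogeneous Hilbert schemes, arXiv:1302.2789.
\bibitem{CSS} W.Y.C. Chen, D.D.M. Sang and D.Y.H. Shi, Anti-lecture hall compositions and overpartitions, J. Combin. Theory Ser. A 118 (2011), 1451--1464.
\bibitem{CCFL} R. Chiriv\`i, M. Costa Cesari, X. Fang and P. Littelmann, Lecture hall polytopes and Lakshmibai--Seshadri paths, arXiv:2609.03195.
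\bibitem{CLS} S. Corteel, J. Lovejoy and C.D. Savage, Anti-lecture hall compositions and Andrews' generalization of the Watson--Whipple transformation, J. Combin. Theory Ser. A 134 (2015), 188--195.
\bibitem{CS} S. Corteel and C.D. Savage, Anti-lecture hall compositions, Discrete Math. 263 (2003), 275--280.
\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.
\bibitem{Gib} J. Gibson, A Demazure character formula for the product monomial crystal, Algebr. Comb. 4 (2021), 301--327.
\bibitem{Hau} T. Hausel, Kac's conjecture from Nakajima quiver varieties, Invent. Math. 181 (2010), 21--37.
\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, with an appendix by N.M. Katz, Invent. Math. 174 (2008), 555--624.
\bibitem{Kac} V.G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.
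\bibitem{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, Highest weights for truncated shifted Yangians and product monomial crystals, J. Comb. Algebra 3 (2019), 237--303.
\bibitem{Kan} Y. Kanakubo, Polyhedral realizations for crystal bases of integrable highest weight modules and combinatorial objects of type $A^{(1)}_{n-1}$, $C^{(1)}_{n-1}$, $A^{(2)}_{2n-2}$, $D^{(2)}_n$, arXiv:2301.05800.
\bibitem{Lit} P. Littelmann, Paths and root operators in representation theory, Ann. of Math. 142 (1995), 499--525.
\bibitem{Nak} H. Nakajima, Quiver varieties and finite dimensional representations of quantum affine algebras, J. Amer. Math. Soc. 14 (2001), 145--238.
\bibitem{NY} H. Nakajima and K. Yoshioka, Instanton counting on blowup I, Invent. Math. 162 (2005), 313--355.
\bibitem{Nsh} T. Nakashima, Polyhedral realizations of crystal bases for integrable highest weight modules, J. Algebra 219 (1999), 571--597.
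\bibitem{ZB} D. Zeilberger and D.M. Bressoud, A proof of Andrews' $q$-Dyson conjecture, Discrete Math. 54 (1985), 201--224.
\end{thebibliography}

\end{document}
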